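\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Angle-Monotone Graphs: A Short Construction\\ from a Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line graph is \emph{angle-monotone of width $90^\circ$} if one can travel between any two of its vertices along a path whose edge vectors all lie in one right-angled wedge. Lubiw and Mondal proved that any $n$ points in the plane are spanned by such a graph with $O(n^2\log\log n/\log n)$ edges.

We give a short proof of their theorem that uses only a random ordering of the points and Euler's bound on the size of a planar graph. The proof also lowers the number of edges to $6n\ln n$, which answers their question of whether $O(n\log n)$ edges suffice. Every path that it produces has at most two edges, and for such paths the bound is optimal up to a constant factor.
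\end{abstract}

\section{Introduction}
\label{sec:introduction}

A good network on a set of points has few edges and still offers a reasonably direct route between any two points. One way to measure directness is the \emph{stretch factor}, the length of a route divided by the distance between its ends. Another is to ask that a traveller on the route never move away from the destination.

Angle-monotone paths are direct in both senses. A polygonal path is \emph{angle-monotone of width $\gamma$} if its edge vectors lie in a common closed wedge of angle $\gamma$ with apex at the origin. A straight-line graph, possibly with crossings, is \emph{angle-monotone of width $\gamma$} if it has such a path between every two vertices. For $\gamma=90^\circ$ the path is monotone in both coordinates of some rotated frame. Hence its stretch factor is at most $\sqrt2$, and it has \emph{increasing chords}: in either direction of travel, the distance to each point still ahead keeps decreasing~\cite{ACGLP}. These paths were introduced by Dehkordi, Frati and Gudmundsson~\cite{DFG}, and the name is due to Bonichon et al.~\cite{BBCKLV}.

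\paragraph{Constructing Angle-Monotone Graphs}
Dehkordi et al.~\cite{DFG} obtained planar graphs of width $90^\circ$ by adding $O(n)$ Steiner points to the $n$ given points. Without Steiner points, they built increasing-chord graphs with $O(n\log n)$ edges for points in convex position, and asked whether $o(n^2)$ edges suffice in general. Lubiw and Mondal~\cite[Theorem~1]{LM} settled this by constructing an angle-monotone graph of width $90^\circ$ with $O(n^2\log\log n/\log n)$ edges on any point set. Their bound is still the one quoted in recent work~\cite{BKMTWW}, and we know of no improvement and no other proof.

Their proof applies the Erd\H{o}s--Szekeres theorem repeatedly to split the points into convex polygons of logarithmic size, and cuts each polygon into four monotone chains. Four lemmas then connect pairs of chains according to their types and crossings, and one of these lemmas rests on the recursive construction of~\cite{DFG}.

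Lubiw and Mondal also treat the relaxed width $90^\circ+\alpha$. There they obtain $O(n^{3/2}/\alpha)$ edges using paths of at most two edges, and $O(n/\alpha)$ edges, with local routing, using longer paths. Those are separate results, and our subject is width $90^\circ$.

\paragraph{Random Orders and Delaunay Graphs}
Our tools are classical. The edges of our graph are close relatives of the conflicts in the randomized incremental construction of a Delaunay triangulation~\cite{CS,GKS}, and we count them by the symmetry argument known as backwards analysis~\cite{Seidel}. For collinear points the edges are exactly the comparisons made by randomized quicksort. The idea of using the planarity of Delaunay graphs of subsets to single out one point in every disk appears in the conflict-free colorings of Even et al.~\cite{ELRS}. Related sparse graphs include the local spanners for disks of Ashur and Har-Peled~\cite{AH}, also built from Delaunay graphs of subsets, and the two-hop spanners of size $O(n\log n)$ for disk intersection graphs of Chan and Huang~\cite{CH}. We have not seen these methods applied to the present problem.

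\paragraph{Contributions}
We show the following.

{\bf 1.} Any $n$ points in the plane are spanned by an angle-monotone graph of width $90^\circ$ with at most $6n\ln n$ edges. The proof takes about a page and needs neither Steiner points nor general position. It implies Theorem~1 of~\cite{LM}, and it gives the $O(n\log n)$ bound asked for in Open Question~2 of that paper.

{\bf 2.} The paths have at most two edges, so they can be found by local routing. A known lower bound shows that paths this short can require $\Omega(n\log n)$ edges.

\section{Angle-Monotone Graphs of Width $90^\circ$}
\label{sec:main}

By Thales' theorem, a path $s,w,t$ turns by at most $90^\circ$ exactly when $w$ lies in the disk with diameter $st$. It is therefore enough that, in every disk, one of the points be adjacent to all the others. To arrange this we order the points and, in every disk, join the first point to the rest. We will see that a random order creates few edges.

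\subsection{Delaunay Pairs}

All disks are closed. Two distinct points $p,q$ of a finite set $X\subset\mathbb{R}^2$ form a \emph{Delaunay pair} of $X$ if $D\cap X=\{p,q\}$ for some disk $D$. The following lemma is the familiar planarity of the Delaunay graph. We include the standard proof, which allows collinear and cocircular points.

\begin{lemma}
\label{lem:pairs}
A finite set $X\subset\mathbb{R}^2$ has at most $3|X|$ Delaunay pairs.
\end{lemma}

\begin{proof}
Draw each Delaunay pair as a segment. The segment lies in the disk of the pair, so it contains no third point of $X$. In particular, two segments with a common endpoint meet nowhere else.

Now let $\{p,q\}$ and $\{p',q'\}$ be disjoint Delaunay pairs, whose disks have centers $c,c'$ and radii $r,r'$. The function
\[
 f(x)=\bigl(|x-c|^2-r^2\bigr)-\bigl(|x-c'|^2-r'^2\bigr)
\]
is affine, negative at $p$ and $q$, and positive at $p'$ and $q'$. Hence the segments $pq$ and $p'q'$ are disjoint. The drawing is therefore planar, and by Euler's formula it has at most $3|X|$ edges.
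\end{proof}

\subsection{Angle-Monotone Graphs on Arbitrary Point Sets}

\begin{theorem}
\label{thm:main}
Every set $S$ of $n\ge2$ points in the plane is the vertex set of a graph with at most $6n\ln n$ edges in which any two vertices are joined by an angle-monotone path of width $90^\circ$ with at most two edges.
\end{theorem}

\begin{proof}
Let $p_1,\dots,p_n$ be an ordering of $S$. Define a graph $G$ on $S$ as follows: for $i<j$,
\[
 p_ip_j \text{ is an edge}
 \iff
 \{p_i,p_j\}\text{ is a Delaunay pair of } X_{ij}=\{p_1,\dots,p_i\}\cup\{p_j\}.
\]

\emph{Every ordering gives the required paths.}
Let $p_i$ be the first point of $S$ in a disk $D$. Any other point $p_j\in D$ has $j>i$ and $D\cap X_{ij}=\{p_i,p_j\}$. Thus
\begin{equation}
\label{eq:star}
 \text{the first point of $S$ in a disk is adjacent to all other points of $S$ in that disk.}
\end{equation}
Given distinct $s,t\in S$, let $w$ be the first point of $S$ in the disk with diameter $st$. If $w\in\{s,t\}$, then $st$ is an edge by~\eqref{eq:star}. Otherwise $s,w,t$ is a path by~\eqref{eq:star}, and
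\[
 (w-s)\cdot(t-w)=\Bigl|\frac{t-s}{2}\Bigr|^2-\Bigl|w-\frac{s+t}{2}\Bigr|^2\ge0 .
\]
So its two edge vectors make an angle of at most $90^\circ$.

\emph{Some ordering gives few edges.}
Choose the ordering uniformly at random, and fix $i<j$. Conditioned on the unordered set $X_{ij}$, which has $i+1$ points, $\{p_i,p_j\}$ is equally likely to be any of its $\binom{i+1}{2}$ pairs. By Lemma~\ref{lem:pairs},
\[
 \Pr[\,p_ip_j\text{ is an edge}\,]\le\frac{3(i+1)}{\binom{i+1}{2}}=\frac6i .
\]
For each $i$ there are $n-i$ choices of $j$, so the expected number of edges is at most
\[
 \sum_{i=1}^{n}\frac{6(n-i)}{i}=6n\sum_{i=2}^{n}\frac1i\le 6n\ln n .
\]
Some ordering gives no more edges than the expectation.
\end{proof}

\subsection{Further Observations}

The proof is now complete. We add four remarks about the graph $G$.

\paragraph{Finding the Graph}
By Markov's inequality, at least half of all orderings give at most $12n\ln n$ edges. A disk is defined by an inequality $|x|^2-2c\cdot x\le\rho$, so testing for a Delaunay pair means solving linear inequalities in the three coordinates of $(c,\rho)$. A graph with $O(n\log n)$ edges can therefore be found in expected polynomial time.

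\paragraph{Local Routing}
A routing algorithm is \emph{2-local} if it sees only the target $t$ and the part of the graph within two edges of the current vertex $u$. In $G$, such an algorithm can move to $t$ if $ut$ is an edge, and otherwise to any common neighbor of $u$ and $t$ in the disk with diameter $ut$. That neighbor exists by~\eqref{eq:star}. The route is angle-monotone of width $90^\circ$, so its stretch factor is at most $\sqrt2$.

\paragraph{Edges through Vertices}
If $S$ has three collinear points, an edge of $G$ may pass through a vertex. To exclude this, cut every edge into pieces at the vertices on it, and keep one copy of each piece. Paths may gain edges, but their widths do not change. Nor does the graph grow. Indeed, let $p_ip_j$ be an edge with $i<j$, and let $v\ne p_i$ be a vertex on it. The disk witnessing this edge contains $v$ and has first point $p_i$, so $v$ comes after $p_i$ and $p_iv$ is an edge by~\eqref{eq:star}. Hence, if we direct edges from earlier to later points, every piece is the last piece of some edge of $G$.

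\paragraph{Optimality for Two-Edge Paths}
For paths of at most two edges, Theorem~\ref{thm:main} is tight up to a constant factor. This is the known lower bound for shortcutting a line~\cite{AS,LMS}, whose proof we recall. Take $n=2^k$ collinear points and a graph on them with the path property of the theorem. An angle-monotone path of width $90^\circ$ cannot reverse direction, so the subgraphs induced by the left $n/2$ points and by the right $n/2$ points have the same property. If each half had a vertex with no neighbor in the other half, then no path of at most two edges would join those two vertices. So at least $n/2$ edges run between the halves, and by induction the graph has at least $\frac n2\log_2 n$ edges.

\section{Open Questions}

\begin{enumerate}
\item (from~\cite{LM}) Do $O(n)$ edges always suffice for width $90^\circ$? The lower bound above does not apply when paths may have many edges.
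\item Is there a simple deterministic rule for ordering the points so that $G$ has $O(n\log n)$ edges?
\end{enumerate}

\end{document}
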